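\documentclass[reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,natbib}
\newcommand{\E}{\mathbb{E}}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}

\title[Sharp bounds under differential recall bias]{Sharp Bounds on Treatment Effects under Differential Recall Bias in Observational Studies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Errors in a self-reported exposure may depend on the outcome. Bong, Lee and Dominici bounded the average treatment effect (ATE) under such errors for a binary outcome, one direction of misreporting and no hidden confounding. This paper has three results. (1) It gives an explicit formula for the sharp bounds with any real outcome and errors in both directions. (2) It finds the identified set when either error rate may be monotone in the outcome, hidden confounding is allowed, and the prevalence of exposure may be bounded. (3) It constructs confidence limits for the bounds in (1). For binary outcomes, under overlap and standard rate conditions, they are valid at every value of the sensitivity parameters and efficient at almost every value. For other outcomes they need a stability condition, and some such condition is unavoidable: with three outcome values, root-$n$ accuracy can be impossible on a whole interval of sensitivity parameters.
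\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

When an exposure is reconstructed from memory, the chance of a wrong report can depend on what has happened to the respondent since. This \emph{differential recall bias} survives covariate adjustment, and it can create an association as well as hide one. Validation data are seldom available. The question is then which effects remain possible once limits are placed on the error rates.

\citet{bong} studied this question for a binary outcome, under unconfoundedness, when exposed people deny their exposure with probability at most $\delta$. Their Proposition~1 bounds the outcome risks of the two exposure groups. Their Proposition~2 narrows those bounds when the error rates of cases and non-cases are ordered. The bounds do not use the fact that corrected cell probabilities are nonnegative, and they come without confidence limits. For other outcomes a further difficulty appears. One reporting mechanism determines the composition of both exposure groups, so even the best separate bounds on the two means do not give the best bound on their difference.

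Bounds under classification error have a long history. \citet{bollinger} treats non-differential errors, while \citet{hm}, \citet{molinari} and \citet{kreider} allow general error patterns. For binary outcomes, \citet{imai} bound the ATE under differential errors and \citet{vl} bound ratio measures. \citet{smith} combine bounding factors for misclassification and confounding. Recently, \citet{leechoi} derived sharp ATE bounds for an under-reported treatment whose reporting may depend on the outcome. Their model has no false reports, no hidden confounding and no limit on the outcome-specific error rate.

We borrow several ideas. Extremal weights of threshold form appear in \citet{lee} and \citet{aronow}. \citet{bucker} shows, for missing outcomes, how the requirement that a probability be at most one sharpens such bounds. The objective there is quasi-concave, whereas ours can have several local maxima. Our confounding model is that of \citet{tan}, whose sharp bounds for a correctly measured exposure are due to \citet{dg} and \citet{dgk}. The latter paper also supplies the idea of a score that errs on the conservative side. Margin conditions and smoothing for nonsmooth bounds are used by \citet{levis}.

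Our aim is to determine the identified set exactly and to learn how well it can be estimated. Proposition~\ref{p1} gives a formula for the sharp bounds with any real outcome and two-sided errors. Propositions~\ref{p2} and~\ref{p3} add order restrictions, hidden confounding and a limit on prevalence. Proposition~\ref{p4} gives confidence limits, and Proposition~\ref{p5} shows that binary outcomes are special. Section~\ref{sec5} compares the bounds with earlier ones. Proofs are in the Appendix.

\section{Notation and Models}\label{sec2}

\subsection{Potential Outcomes and Target Parameter}

A unit has covariates $X\in\mathbb R^d$, a true exposure $Z\in\{0,1\}$, integrable real potential outcomes $Y(0),Y(1)$, and outcome $Y=Y(Z)$. We require $0<\Pr(Z=1\mid X)<1$. The target is $\tau=\E[Y(1)-Y(0)]$, and $\tau(x)$ is its conditional version given $X=x$.

We observe $(X,Y,Z^*)\sim P$, where $Z^*$ is the reported exposure. Of $P$ we assume only what an analysis that trusts $Z^*$ would need: $0<\Pr(Z^*=1\mid X)<1$, and $\E(|Y|\mid X,Z^*=z)$ has a finite mean over $X$ for $z=0,1$.

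\begin{assumption}[Hidden Bias]\label{a1}
For a given $\Lambda\ge1$ and for $z=0,1$, the law of $Y(z)$ given $(X,Z=1-z)$ has a density with values in $[\Lambda^{-1},\Lambda]$ with respect to its law given $(X,Z=z)$.
\end{assumption}

The case $\Lambda=1$ is unconfoundedness.

\subsection{Recall Bias Model}

\begin{assumption}[Differential Recall Bias]\label{a2}
For given $\delta,\gamma\ge0$ with $\delta+\gamma<1$,
\begin{align*}
\eta(x,y)&=\Pr(Z^*=0\mid Z=1,Y=y,X=x)\le\delta,\\
\zeta(x,y)&=\Pr(Z^*=1\mid Z=0,Y=y,X=x)\le\gamma.
\end{align*}
Each of $\eta$ and $\zeta$ is assigned one of four shapes in $y$: unrestricted, nondecreasing, nonincreasing or constant.
\end{assumption}

The models of \citet{bong} have $Y$ binary, $\Lambda=1$ and $\gamma=0$, with $\eta$ unrestricted or monotone. A full-data law is \emph{compatible} if it satisfies both assumptions and induces $P$. The \emph{identified set} consists of the values of $\tau$ under compatible laws.

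Put $r(x,y)=\Pr(Z^*=1\mid X=x,Y=y)$ and $q(x,y)=\Pr(Z=1\mid X=x,Y=y)$. Since $r=(1-\eta)q+\zeta(1-q)$,
\begin{equation}\label{eq:q}
q=\frac{r-\zeta}{1-\eta-\zeta},\qquad 0\le\eta\le\min(\delta,1-r),\qquad 0\le\zeta\le\min(\gamma,r).
\end{equation}
Conversely, any pair $(\eta,\zeta)$ obeying these inequalities defines a law of $(X,Y,Z,Z^*)$ that induces $P$. We call the pair, and its $q$, \emph{admissible} if it also has the assigned shapes. In \eqref{eq:q}, $q$ is nondecreasing in $\eta$ and nonincreasing in $\zeta$. With unrestricted shapes, $q$ is therefore admissible exactly when
\[
l:=\frac{(r-\gamma)_+}{1-\gamma}\ \le\ q\ \le\ \min\Bigl(1,\frac{r}{1-\delta}\Bigr)=:u .
\]
Write $\E_x$ for expectation given $X=x$. We say that \emph{overlap} holds if $\kappa\le\E_Xl\le\E_Xu\le1-\kappa$ almost surely for some $\kappa>0$. It is assumed only where stated.

\section{Sharp Identification of the Treatment Effect}\label{sec3}

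Fix $x$, and let $F$ and $\mu$ be the conditional law and mean of $Y$. If $e=\E_xq\in(0,1)$, the true exposure groups have outcome laws $F_1=qF/e$ and $F_0=(1-q)F/(1-e)$, with means $m_1$ and $m_0$. Set
\[
\Delta(q)=m_1-m_0=\frac{\E_x[(Y-\mu)q]}{e(1-e)},\qquad c_q=(1-e)m_1+em_0=\mu+(1-2e)\Delta(q).
\]
The first result uses two functions of the observed law:
\[
a(c)=\E_x[(Y-c)_+u-(c-Y)_+l],\qquad b(c)=a(c)+c-\mu .
\]

\begin{proposition}\label{p1}
Let $\Lambda=1$ and let both shapes be unrestricted. Define
\begin{equation}\label{eq:U}
U(x)=\begin{cases}
\displaystyle\phantom{-}\sup_{c:\ a(c)>0,\ b(c)>0}\bigl\{\sqrt{a(c)}+\sqrt{b(c)}\bigr\}^2,& a(\mu)>0,\\[3ex]
\displaystyle-\max_{c:\ a(c)\le0,\ b(c)\le0}\bigl\{\sqrt{-a(c)}+\sqrt{-b(c)}\bigr\}^2,& a(\mu)\le0.
\end{cases}
\end{equation}
Let $-L(x)$ be the same quantity computed for $-Y$. The identified set is an interval with endpoints $\tau^-=\E L(X)$ and $\tau^+=\E U(X)$, which may be infinite. Under overlap, both are finite and attained.
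\end{proposition}

The sign of the conditional effect can be decided without any optimization. Under overlap, $L(x)>0$ exactly when $\E_x[(Y-\mu)_+l]>\E_x[(\mu-Y)_+u]$. If $\gamma=0$ and $r\le1-\delta$, this reads
\[
\delta<1-\frac{\E_x[Z^*(\mu-Y)_+]}{\E_x[Z^*(Y-\mu)_+]}.
\]

We now allow any $\Lambda$ and any shapes. Write $Y=F^{-1}(V)$ with $V$ uniform on $(0,1)$ given $X$, and regard $r$ as a function of the rank $v$. Let $\bar\eta$ be the largest function of the shape assigned to $\eta$ that lies below $\min(\delta,1-r)$ almost everywhere. For the four shapes, in order, $\bar\eta(v)$ is that function itself, its essential infimum over $(v,1)$, over $(0,v)$, and over $(0,1)$. Define $\bar\zeta$ from $\min(\gamma,r)$ in the same way. For $\theta=(w,s,t)\in[0,1]\times[0,\delta]\times[0,\gamma]$, put
\begin{align*}
\eta_\theta(v)&=\begin{cases}\bar\eta(v)1\{v>w\},&\eta\text{ unrestricted or nondecreasing},\\ \min\{\bar\eta(v),s\},&\eta\text{ nonincreasing or constant},\end{cases}\\
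\zeta_\theta(v)&=\begin{cases}\bar\zeta(v)1\{v\le w\},&\zeta\text{ unrestricted or nonincreasing},\\ \min\{\bar\zeta(v),t\},&\zeta\text{ nondecreasing or constant}.\end{cases}
\end{align*}
Let $q_\theta$ be given by \eqref{eq:q}, and let $e_\theta=\E_xq_\theta$. For a law $G$ with mean $m$, set
\[
\rho_+(G)=\frac m\Lambda+\Bigl(\Lambda-\frac1\Lambda\Bigr)\int_{\Lambda/(1+\Lambda)}^1G^{-1}(v)\,dv,\qquad
\rho_-(G)=\frac m\Lambda+\Bigl(\Lambda-\frac1\Lambda\Bigr)\int_0^{1/(1+\Lambda)}G^{-1}(v)\,dv.
\]
Finally, let
\[
T(q)=em_1+(1-e)\rho_+(F_1)-(1-e)m_0-e\rho_-(F_0).
\]

\begin{proposition}\label{p2}
Under Assumptions~\ref{a1} and~\ref{a2}, for any $\Lambda$ and any pair of shapes, the identified set is an interval with upper endpoint
\[
\E\Bigl[\sup_{\theta:\ 0<e_\theta<1}T(q_\theta)\Bigr].
\]
The lower endpoint is minus the same expression for $-Y$, with nondecreasing and nonincreasing interchanged. Under overlap, both endpoints are finite and attained.
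\end{proposition}

At most two coordinates of $\theta$ affect $q_\theta$, and only one does when $\gamma=0$. A nonconvex problem over functions thus becomes a search on a line or a rectangle.

Outside evidence often concerns an overall error rate, as in the study of \citet{fergusson} that \citet{bong} use to choose $\delta$. When $\gamma=0$, the restriction $\Pr(Z^*=0\mid Z=1)\le\bar\delta$ is equivalent to $\Pr(Z=1)\le\Pr(Z^*=1)/(1-\bar\delta)$. The next result uses such information.

\begin{proposition}\label{p3}
In Proposition~\ref{p2}, suppose also that $\Pr(Z=1)\le\bar\pi$ for a given $\bar\pi>\Pr(Z^*=1)$. If the law of $X$ has no atoms, the identified set is an interval with upper endpoint
\[
\inf_{\lambda\ge0}\Bigl\{\lambda\bar\pi+\E\Bigl[\sup_{\theta:\ 0<e_\theta<1}\{T(q_\theta)-\lambda e_\theta\}\Bigr]\Bigr\}.
\]
The lower endpoint follows by passing to $-Y$. If $X$ has atoms, these expressions are still valid bounds.
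\end{proposition}

\section{Methods for Inference on the Bounds}\label{sec4}

This section concerns the model of Proposition~\ref{p1}, with $|Y|\le1$ and overlap. We observe $n$ independent copies of $(X,Y,Z^*)$. We treat $\tau^+$; the limit for $\tau^-$ is symmetric.

\subsection{A Conservative Score}

For functions $I^u,I^l$ of $(X,Y)$ with values in $[0,1]$, define two corrected exposures,
\[
D^u=I^u+(1-I^u)\frac{Z^*}{1-\delta},\qquad D^l=(1-I^l)\frac{Z^*-\gamma}{1-\gamma}.
\]
Their means $\tilde u,\tilde l$ given $(X,Y)$ always satisfy $\tilde u\ge u$ and $\tilde l\le l$. Equality holds for $I^u=1\{r>1-\delta\}$ and $I^l=1\{r<\gamma\}$. For functions $e,c$ of $X$, set
\begin{equation}\label{eq:phi}
\varphi=\frac{(Y-c)_+(D^u-e)+(c-Y)_+(e-D^l)}{e(1-e)}.
\end{equation}
This is the augmented inverse probability weighted score \citep{rrz}, written as $(Z-e)(Y-c)/\{e(1-e)\}$, with $Z$ replaced by $D^u$ above $c$ and by $D^l$ below $c$.

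Let $q^\circ$ maximize $\Delta(q)$ at each $x$, and put $e^\circ=\E_xq^\circ$ and $c^\circ=c_{q^\circ}$. For binary $Y$, $m_1$ increases and $m_0$ decreases as $q(1)$ rises or $q(0)$ falls, so we take $q^\circ(1)=u(1)$ and $q^\circ(0)=l(0)$. For other outcomes we ask that the maximum be isolated and nondegenerate.

\begin{assumption}[Stability]\label{a3}
Either $Y\in\{0,1\}$, or there are constants $t_0>0$, $M<\infty$ and $\omega\in[0,1)$ such that for almost every $x$:
\begin{enumerate}
\item[(i)] on $(c^\circ-2t_0,c^\circ+2t_0)$, the measure $(u-l)F$ has a density $f\le M$ with $2U(x)f\le\omega$;
\item[(ii)] $\Delta(q)\le U(x)-t_0$ for every admissible $q$ with $|c_q-c^\circ|>t_0$.
\end{enumerate}
\end{assumption}

Since $u-l\le\delta+\gamma$, the assumption holds with $t_0=2$ if $Y$ has a conditional density bounded by $M$ and $2U(x)(\delta+\gamma)M\le\omega$.

\subsection{Cross-Fitted Confidence Limits}

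Split the sample into a fixed number of folds of comparable size \citep{dml}. From the data outside each fold, estimate the law $P_x$ of $(Y,Z^*)$ given $X=x$ by a law $\widehat P_x$ with outcomes in $[-1,1]$, or in $\{0,1\}$ if $Y$ is binary. Let $\widehat r\in[0,1]$ be its regression of $Z^*$ on $Y$. Let $\varepsilon(x)=\|\widehat P_x-P_x\|$, the total variation norm.

Compute $(\widehat e,\widehat c)$ from $\widehat P_x$ as $(e^\circ,c^\circ)$ is computed from $P_x$. If $\widehat P_x$ violates overlap with constant $\kappa/2$, use $(1/2,0)$ instead. For a bandwidth $h_n>0$, take
\[
I^u=\min\{1,(\widehat r-1+\delta)_+/h_n\},\qquad I^l=\min\{1,(\gamma-\widehat r)_+/h_n\}.
\]
Evaluate \eqref{eq:phi} on the held-out fold. Let $\widehat\tau^+$ and $\widehat\sigma^2$ be the mean and variance of the $n$ scores. Write $\varphi_n$ for the score with $(e^\circ,c^\circ,r)$ in place of their estimates. Write $\varphi^\circ$ for the score with $(e^\circ,c^\circ)$ and the exact indicators $1\{r>1-\delta\}$ and $1\{r<\gamma\}$.

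\begin{proposition}\label{p4}
Suppose Assumption~\ref{a3} holds, $h_n=o(n^{-1/4})$, $\|\varepsilon\|_{L_2(P)}=o_P(h_n)$ in each fold, and $\operatorname{var}(\varphi_n)$ is bounded away from zero.
\begin{enumerate}
\item[(a)] For every $\delta$ and $\gamma$, and with $z_{1-\alpha}$ the standard normal quantile,
\[
\liminf_n\Pr\bigl(\tau^+\le\widehat\tau^++z_{1-\alpha}\widehat\sigma/\sqrt n\bigr)\ge1-\alpha .
\]
The law $P$ may vary with $n$, provided $\kappa,t_0,M,\omega$ are fixed.
\item[(b)] Let $P$ be fixed and $\|\widehat r-r\|_\infty=O_P(h_n)$. Suppose that
\begin{equation}\label{eq:margin}
\Pr\{|r(X,Y)-r_*|\le t\}=O(t)\quad\text{as }t\downarrow0,
\end{equation}
for $r_*=1-\delta$ if $\delta>0$ and for $r_*=\gamma$ if $\gamma>0$. Then $\sqrt n(\widehat\tau^+-\tau^+)$ converges in law to $N\{0,\operatorname{var}(\varphi^\circ)\}$, and $\widehat\tau^+$ is efficient in the nonparametric model.
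\end{enumerate}
For every $P$, condition \eqref{eq:margin} holds for Lebesgue-almost every $r_*$.
\end{proposition}

The two one-sided limits together cover the whole identified set with asymptotic probability at least $1-2\alpha$.

\subsection{Limits of Root-$n$ Inference}

For binary outcomes, Proposition~\ref{p4} needs no stability condition and gives efficiency at almost every $\delta$. It is natural to hope that this holds for all outcomes. It does not, even with under-reporting alone and any finite amount of smoothness.

\begin{proposition}\label{p5}
Let $0<\delta+\gamma<1$, $\beta>0$ and $0<\alpha<1/2$. There is a law $P_0$ satisfying overlap, with $Y$ three-valued and $X$ uniform on $[0,1]^d$ and independent of $(Y,Z^*)$, that has the following property. Let $\mathcal P$ contain the laws with the same distribution of $(X,Y)$ and the same $\kappa$ whose functions $r(\cdot,y)$ differ from those of $P_0$ by at most one in the H\"older norm of order $\beta$. If a confidence limit $\bar\tau_n$ satisfies
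\[
\liminf_n\inf_{P\in\mathcal P}P\{\tau^+(P)\le\bar\tau_n\}\ge1-\alpha,
\]
then, for some $k>0$,
\[
\liminf_nP_0\bigl\{\bar\tau_n-\tau^+(P_0)\ge k\,n^{-2\beta/(4\beta+d)}\bigr\}\ge1-2\alpha .
\]
If $\gamma=0$, then for each $\delta_0\in(0,1)$ a single $P_0$ serves for all $\delta\in[\delta_0,1)$.
\end{proposition}

The exponent $2\beta/(4\beta+d)$ is less than $1/2$ for every $\beta$.

\section{Numerical Examples}\label{sec5}

Both examples are exact calculations in one stratum, with $\Lambda=1$ and $\gamma=0$.

Let $Y$ be binary, with positive cells $p^*_{yz}=\Pr(Y=y,Z^*=z)$. Put $d_y=\min\{p^*_{y0},\,\delta p^*_{y1}/(1-\delta)\}$. The sharp bounds are
\[
L=\frac{p^*_{11}}{p^*_{11}+p^*_{01}+d_0}-\frac{p^*_{10}}{p^*_{10}+p^*_{00}-d_0},\qquad
U=\frac{p^*_{11}+d_1}{p^*_{11}+p^*_{01}+d_1}-\frac{p^*_{10}-d_1}{p^*_{10}+p^*_{00}-d_1}.
\]
If $d_y<p^*_{y0}$ for both $y$, this is the interval implied by Proposition~1 of \citet{bong}, which is therefore sharp in that range. Outside that range it need not be. For $p^*_{11}=p^*_{00}=0.4$, $p^*_{10}=p^*_{01}=0.1$ and $\delta=1/2$, their upper bound is $35/9$, or $8/9$ after truncating both risks to $[0,1]$. The sharp bound is $5/6$.

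Next let $Y$ be uniform on $\{-1,0,1\}$, with $r=1/3$ and $\delta=1/2$. Then $9a(c)=1-4c$ and $9b(c)=1+5c$ on $[0,1]$, while $9a(c)=1-5c$ and $9b(c)=1+4c$ on $[-1,0]$. The objective in \eqref{eq:U} has two maxima, at $c=\pm1/20$, and the identified set is $[-9/20,9/20]$. The sharp bounds on $m_1$ and on $m_0$ are each $\pm1/4$, so subtracting them gives the wider interval $[-1/2,1/2]$. If $\eta$ is nondecreasing, Proposition~\ref{p2} reduces the set to $[0,9/20]$.

\section{Discussion}\label{sec6}

Propositions~\ref{p1} and~\ref{p2} settle identification of the ATE under Assumptions~\ref{a1} and~\ref{a2}, with no continuity, boundedness or overlap condition. The inferential results are narrower. They cover bounded outcomes under overlap, with $\Lambda=1$ and unrestricted shapes. We have not derived confidence limits for the other models. Proposition~\ref{p5} shows that Assumption~\ref{a3} cannot simply be dropped, but not that it is the weakest possible condition. We have not studied finite-sample performance.

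\appendix
\section{Proofs}

\subsection{Proof of Proposition~\ref{p1}}

We show that \eqref{eq:U} equals $S=\sup\{\Delta(q):l\le q\le u,\ 0<e<1\}$. The remaining claims then follow from the proof of Proposition~\ref{p2}, because $T=\Delta$ when $\Lambda=1$.

Put $a_q(c)=\E_x[(Y-c)q]$ and $b_q(c)=\E_x[(c-Y)(1-q)]=a_q(c)+c-\mu$. Their maxima over $q$ are $a(c)$ and $b(c)$. Both are attained by $q^c=l+(u-l)1\{Y>c\}$. We use the identities
\begin{equation}\label{eq:two}
\Delta(q)=\frac{a_q(c)}{e}+\frac{b_q(c)}{1-e},\qquad
\inf_{0<e<1}\Bigl(\frac Ae+\frac B{1-e}\Bigr)=(\sqrt A+\sqrt B)^2\quad(A,B\ge0).
\end{equation}

Suppose $a(\mu)>0$. If $a(c)$ and $b(c)$ are positive, then $q^c$ is neither identically $0$ nor identically $1$, and \eqref{eq:two} gives $\Delta(q^c)\ge\{\sqrt{a(c)}+\sqrt{b(c)}\}^2$. The value $c=\mu$ qualifies, so $S\ge U(x)>0$. Conversely, let $\Delta(q)>0$. Then $a_q(c_q)=e^2\Delta(q)$ and $b_q(c_q)=(1-e)^2\Delta(q)$ are positive, and
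\[
\Delta(q)=\bigl\{\sqrt{a_q(c_q)}+\sqrt{b_q(c_q)}\bigr\}^2\le\bigl\{\sqrt{a(c_q)}+\sqrt{b(c_q)}\bigr\}^2\le U(x).
\]

Suppose $a(\mu)\le0$. For each $c$ with $a(c),b(c)\le0$, \eqref{eq:two} gives $S\le-\{\sqrt{-a(c)}+\sqrt{-b(c)}\}^2$. In particular $S\le0$, and $S$ is finite because $q=r$ is admissible. It remains to find $c$ giving equality.

Every admissible $q$ satisfies $a_q(\mu)\le Se(1-e)$; for $e\in\{0,1\}$ both sides vanish. Thus the convex set of pairs $(\E_xq,a_q(\mu))$ is disjoint from the open convex set $\{(e,y)\in\mathbb R^2:y>Se(1-e)\}$. A line separating them cannot be vertical. Hence there are $A_0,A_1$ with
\[
a_q(\mu)\le A_0+A_1\E_xq\quad\text{for all }q,\qquad A_0+A_1e\le Se(1-e)\quad\text{for all real }e.
\]
Take $c=\mu+A_1$. Then $a(c)\le A_0\le0$ and $b(c)\le A_0+A_1\le0$. Therefore $(1-e)a(c)+eb(c)\le Se(1-e)$ for $0<e<1$. Dividing by $e(1-e)$ and using \eqref{eq:two} gives $-S\le\{\sqrt{-a(c)}+\sqrt{-b(c)}\}^2$. \qed

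\subsection{Proof of Proposition~\ref{p2}}

\emph{Step 1: hidden bias.} By the Neyman--Pearson lemma, $\rho_+(G)$ and $\rho_-(G)$ are the largest and smallest means of laws whose density with respect to $G$ lies in $[\Lambda^{-1},\Lambda]$. Since
\[
\tau(x)=em_1+(1-e)\E_x[Y(1)\mid Z=0]-(1-e)m_0-e\,\E_x[Y(0)\mid Z=1],
\]
we have $\tau(x)\le T(q)$. Equality is attained by drawing the missing potential outcome from the extremal law, independently of $(Y,Z^*)$ given $(X,Z)$. For $\Lambda=1$ this construction makes $(Y(0),Y(1))$ jointly independent of $Z$ given $X$. The functionals $\rho_\pm$ are nonnegatively weighted integrals of the quantile function. They are therefore monotone in stochastic order and continuous in the Wasserstein-1 distance.

\emph{Step 2: ranks.} An admissible pair in $y$ becomes one in $v$ on substituting $y=F^{-1}(v)$. Conversely, a pair in $v$ obeying \eqref{eq:q} and the shapes defines a law of $(X,V,Z,Z^*)$, and hence of $(X,Y,Z,Z^*)$, which induces $P$. At an atom of $F$, its error rates are weighted averages of $\eta(v)$ and $\zeta(v)$ over an interval of ranks. These intervals are disjoint and ordered, so the bounds and shapes are preserved. We may thus work with ranks. Each $(\eta_\theta,\zeta_\theta)$ is admissible, and every admissible pair has $\eta\le\bar\eta$ and $\zeta\le\bar\zeta$ almost everywhere.

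\emph{Step 3: single crossing.} Fix $x$ and an admissible pair with $0<e<1$. Consider the curve $w\mapsto(w,\eta(w),\zeta(w))$. Replace the second or third coordinate by $0$ if $s$ or $t$, respectively, is not used in $q_\theta$. All coordinates are then monotone and bounded. Filling the jumps by line segments gives a continuous path of parameters $\theta=(w,s,t)$ from $w=0$ to $w=1$. Along it, $s$ and $t$, when used, lie between the one-sided limits of $\eta$ and $\zeta$ at $w$.

For $\theta$ on this path, almost everywhere,
\[
\eta_\theta\ge\eta,\ \ \zeta_\theta\le\zeta\quad\text{on }\{v>w\},\qquad
\eta_\theta\le\eta,\ \ \zeta_\theta\ge\zeta\quad\text{on }\{v<w\}.
\]
Indeed, for $\eta_\theta=\bar\eta1\{v>w\}$ this is $0\le\eta\le\bar\eta$. For $\eta_\theta=\min(\bar\eta,s)$, the function $\eta$ is nonincreasing, so $\eta\le\min(\bar\eta,s)$ to the right of $w$ and $\eta\ge s$ to the left. The argument for $\zeta$ is the mirror image.

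Consequently $q_\theta\ge q$ to the right of $w$ and $q_\theta\le q$ to the left. In particular $e_\theta\ge e$ at $w=0$ and $e_\theta\le e$ at $w=1$. Since $e_\theta$ is continuous in $\theta$, some point of the path has $e_\theta=e$. At that point $\int_v^1(q_\theta-q)\ge0$ for all $v$. Passing from $q$ to $q_\theta$ therefore makes $F_1$ stochastically larger and $F_0$ stochastically smaller. We conclude that
\begin{equation}\label{eq:dom}
e_\theta=e\quad\text{and}\quad T(q_\theta)\ge T(q).
\end{equation}

\emph{Step 4: averaging.} Let $S(x)$ be the supremum in the proposition. By Steps 1 and 3, $\tau(x)\le S(x)$ for every compatible law, and $S\ge T(r)$, which is integrable. The functions $\bar\eta,\bar\zeta$ are jointly measurable in $(x,v)$ by Fubini's theorem. Hence $T(q_\theta)$ is measurable in $x$. It is continuous in $\theta$ on the relatively open set where $0<e_\theta<1$.

Take a dense sequence $(\theta_j)$. At each $x$, choose the largest value of $T$ among $q=r$ and those $q_{\theta_j}$ with $j\le k$ and $1/k\le e_{\theta_j}\le1-1/k$. Complete the law as in Step 1. Its potential outcomes are integrable, because for the latter choices $\E_x(|Y|\mid Z=z)\le k\,\E_x|Y|$. Its ATE increases to $\E S(X)$ as $k\to\infty$, by monotone convergence. Under overlap, $T(q_\theta)$ is continuous on the whole compact parameter set and bounded by $2\Lambda\kappa^{-1}\E_x|Y|$. A measurable maximizer then attains the endpoint.

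\emph{Step 5: intermediate values.} We connect any compatible law to the one with $Z=Z^*$ and no confounding, along a path on which $\tau$ is continuous. First move the two counterfactual laws linearly to $F_1$ and $F_0$. This preserves Assumption~\ref{a1}. It also preserves integrability, since the law of $Y(z)$ given $x$ dominates $F_z/\Lambda$.

Next replace $(\eta,\zeta)$ by the admissible pair $(\lambda\eta,\lambda\zeta)$, $0\le\lambda\le1$. With $j=1-\eta-\zeta\in[j_0,1]$ and $j_0=1-\delta-\gamma$, the new $q$ is
\[
q^{(\lambda)}=\frac{(1-\lambda)r+\lambda jq}{1-\lambda+\lambda j}.
\]
It lies within a factor $1/j_0$ of $(1-\lambda)r+\lambda q$, and the same holds for the complements. Positivity is thus preserved. Moreover, $\E_x(|Y|\mid Z=z)$ is at most $j_0^{-2}$ times the sum of its values at $\lambda=0$ and $\lambda=1$. Dominated convergence gives continuity of $\tau$, so the identified set is an interval. \qed

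\subsection{Proof of Proposition~\ref{p3}}

Let $\mathcal S$ be the set of pairs $(\Pr(Z=1),\tau)$ under laws compatible with Assumptions~\ref{a1} and~\ref{a2}. Because \eqref{eq:dom} preserves $e$, Step 4 applies to $T-\lambda e$ and gives
\[
\sup_{(\pi,\tau)\in\mathcal S}(\tau-\lambda\pi)=\E\sup_\theta\{T(q_\theta)-\lambda e_\theta\}.
\]
The stated expression is therefore always an upper bound.

Now let $X$ be atomless. Take two compatible laws, with conditional quantities $(e,\tau(\cdot))$ and $(e',\tau'(\cdot))$, and let $p\in(0,1)$. By Lyapunov's convexity theorem, some set of covariate values carries the fraction $p$ of the integral of $(e-e',\tau-\tau')$. Use the first law on this set and the second elsewhere. The result is compatible, so $\mathcal S$ is convex. The constrained identified set is thus an interval. The law with $Z=Z^*$ satisfies the constraint strictly, so Lagrangian duality under Slater's condition gives equality with the upper bound. \qed

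\subsection{Proof of Proposition~\ref{p4}}

Below, $C$ depends only on $\delta,\gamma,\kappa,t_0,M,\omega$. The derivative of $\Delta$ at $q$ in the direction $q'-q$ is $\E_x[(Y-c_q)(q'-q)]/\{e(1-e)\}$. Hence every maximizer equals $u$ on $\{Y>c_q\}$ and $l$ on $\{Y<c_q\}$.

\begin{lemma}\label{l1}
For any arguments of \eqref{eq:phi} with $0<e<1$,
\[
\E_x\varphi-U=\frac{(e-e^\circ)\{c-c^\circ+U(e-e^\circ)\}+R}{e(1-e)},
\]
where $R=\E_x[(Y-c)_+(\tilde u-q^\circ)+(c-Y)_+(q^\circ-\tilde l)]\ge0$.
\end{lemma}

\begin{proof}
We have $e(1-e)\E_x\varphi=\E_x[(Y-c)(q^\circ-e)]+R$. Since $\mu-c^\circ=-U(1-2e^\circ)$, the first term on the right equals
\[
U\{e^\circ(1-e^\circ)+(1-2e^\circ)(e-e^\circ)\}+(c-c^\circ)(e-e^\circ).
\]
The expression in braces is $e(1-e)+(e-e^\circ)^2$. Finally, $\tilde l\le q^\circ\le\tilde u$.
\end{proof}

\begin{lemma}\label{l2}
Under Assumption~\ref{a3}, $|\widehat e-e^\circ|+|\widehat c-c^\circ|\le C\varepsilon$ and $\E_x|\widehat r-r|\le2\varepsilon$.
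\end{lemma}

\begin{proof}
The second bound is $\|\widehat rF-rF\|\le\|F-\widehat F\|+\|\widehat r\widehat F-rF\|$. For the first, all quantities are bounded, so we may assume $\varepsilon$ is below a small constant. The measures
\[
uF=\min\{F,\,rF/(1-\delta)\},\qquad lF=(rF-\gamma F)_+/(1-\gamma)
\]
are Lipschitz functions of $P_x$ in total variation. Thus $\widehat P_x$ satisfies overlap with constant $\kappa/2$. Under overlap, $e$, $c_q$ and $\Delta(q)$ are Lipschitz functions of $(F,qF)$. This proves the binary case.

In general, clipping a measure $\widehat q\widehat F$ that is admissible for $\widehat P_x$ between $lF$ and $uF$ moves it by at most $C\varepsilon$. The same holds with the two laws interchanged. Hence the estimated maximum satisfies $|\widehat U-U|\le C\varepsilon$. Clipping the estimated maximizer gives an admissible $q$ with $\Delta(q)\ge U-C\varepsilon$ and $|c_q-\widehat c|\le C\varepsilon$. By (ii), $|\widehat c-c^\circ|<2t_0$.

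Put $J(c)=\E_x[l+(u-l)1\{Y>c\}]$. By (i), $(u-l)F$ has no atom at $c^\circ$ or $\widehat c$. The threshold form of the maximizers then gives $e^\circ=J(c^\circ)$ and $|\widehat e-J(\widehat c)|\le C\varepsilon$. Let $H(c)=c-\mu-U\{1-2J(c)\}$. Then $H(c^\circ)=0$. Also $|H(\widehat c)|\le C\varepsilon$, because $\widehat c=\widehat\mu+\widehat U(1-2\widehat e)$. Between these two points, $H'=1-2Uf\ge1-\omega$ and $|J'|\le M$. The result follows.
\end{proof}

\emph{Part (a).} The score is bounded and Lipschitz in $(e,c,I^u,I^l)$ on the range used. By Lemma~\ref{l2}, the estimated $I^u,I^l$ differ in $L_1(P)$ from those of $\varphi_n$ by at most $2\E\varepsilon/h_n=o_P(1)$. Hence the estimated score differs from $\varphi_n$ by $o_P(1)$ in $L_2(P)$, and $\widehat\sigma^2-\operatorname{var}(\varphi_n)=o_P(1)$.

Apply Chebyshev's inequality in each fold, conditionally on the other folds. The product term in Lemma~\ref{l1} has mean $O(\|\varepsilon\|_{L_2(P)}^2)=o_P(n^{-1/2})$ by Lemma~\ref{l2}. This gives
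\begin{equation}\label{eq:exp}
\widehat\tau^+-\tau^+=\frac1n\sum_{i=1}^n(\varphi_{n,i}-\E\varphi_n)+B_n+o_P(n^{-1/2}),
\end{equation}
where $B_n\ge0$ is the average over folds of $\E[R/\{\widehat e(1-\widehat e)\}]$. The Lindeberg theorem for bounded triangular arrays proves (a).

\emph{Part (b).} We have
\begin{equation}\label{eq:R}
R\le2\E_x[(\tilde u-u)+(l-\tilde l)]+\E_x[(Y-\widehat c)_+(u-q^\circ)+(\widehat c-Y)_+(q^\circ-l)].
\end{equation}
The second term vanishes for binary $Y$. Otherwise its integrand is at most $|\widehat c-c^\circ|(u-l)$ and vanishes unless $Y$ lies between $\widehat c$ and $c^\circ$. By (i) and boundedness, that term is at most $C(\widehat c-c^\circ)^2$.

Next, $\tilde u-u$ is at most $|r-1+\delta|/(1-\delta)$ and vanishes unless $|r-1+\delta|\le h_n+\|\widehat r-r\|_\infty$. By \eqref{eq:margin}, its mean is $O_P(h_n^2)$. It is identically zero if $\delta=0$. The same argument applies to $l-\tilde l$. Thus $B_n=o_P(n^{-1/2})$. Also $\varphi_n\to\varphi^\circ$ in $L_2(P)$, and $\E\varphi^\circ=\tau^+$ by Lemma~\ref{l1}. So \eqref{eq:exp} shows that $\widehat\tau^+$ is asymptotically linear with influence function $\varphi^\circ-\tau^+$.

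For efficiency, take $dP_t=(1+tg)\,dP$ with $g$ bounded and of mean zero. Apply Lemma~\ref{l1} under $P_t$ to the score $\varphi^\circ$ of $P$. The conditional laws and $r$ change by $O(t)$ uniformly. By Lemma~\ref{l2}, so do $e^\circ$ and $c^\circ$, and the product term is $O(t^2)$. In \eqref{eq:R}, the first term has mean $O(t^2)$ by \eqref{eq:margin}. The second is zero for binary $Y$. Otherwise it is $O(t^2)$ by (i), since $u-l$ changes by $O(t)$. Therefore
\[
\tau^+(P_t)=\E_{P_t}\varphi^\circ+O(t^2)=\tau^+(P)+t\,\E(\varphi^\circ g)+O(t^2).
\]
Such $g$ are dense in the nonparametric tangent space, so $\varphi^\circ-\tau^+$ is the efficient influence function. An asymptotically linear estimator with this influence function is regular and efficient \citep[Lemma 25.23]{vdv}.

Finally, \eqref{eq:margin} holds wherever the distribution function of $r(X,Y)$ has a finite derivative, which is almost everywhere. \qed

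\subsection{Proof of Proposition~\ref{p5}}

Choose $r_0\in(\gamma,1)$. Let $l_0<u_0$ be the values of $l,u$ at $r=r_0$, and put $p=1/2-(l_0+u_0)/4\in(0,1/2)$. Independently of the uniform $X$, let $Y$ take the values $-p,\ 0,\ 1/2-p$ with probabilities $1/2-p,\ 1/2,\ p$. Thus $\mu=0$. Under $P_g$, let $r$ equal $0,\ r_0+g(x),\ 1$ at these three values. The law $P_0$ has $g=0$. If $\gamma=0$ and $r_0=1-\delta_0$, then $l_0=r_0$ and $u_0=1$ for all $\delta\ge\delta_0$, so $P_0$ does not depend on $\delta$.

Every admissible $q$ equals $0$ and $1$ at the two extreme outcomes. Hence $e=p+q(0)/2$, overlap holds with $\kappa=\min(p,1/2-p)$, and
\[
\Delta(q)=\frac{p(1/2-p)}{1/4-(e-1/2)^2}.
\]
When $g=0$, $e-1/2$ ranges over $[-\nu,\nu]$ with $\nu=(u_0-l_0)/4>0$. If $g(x)\ge0$, then $u\ge u_0$ at $Y=0$, so $\max|e-1/2|\ge\nu$. If $\gamma-r_0\le g(x)<0$, then $l\le l_0-|g(x)|$ there, so $\max|e-1/2|\ge\nu+|g(x)|/2$. For some $k_1>0$ and all uniformly small $g$, it follows that
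\begin{equation}\label{eq:kink}
\tau^+(P_g)\ge\tau^+(P_0)+k_1\int(-g)_+\,dx .
\end{equation}

We finish with the standard mixture argument \citep{ingster}; compare the work of \citet{lns} on estimating $L_1$ norms. Let $\psi$ be smooth and supported in $(0,1)^d$, with $\int\psi=0$ and $\int\psi^2=1$. Set $m=\lceil n^{2/(4\beta+d)}\rceil$ and $\rho=k_2m^{-\beta}$. For signs $\xi_j$, define
\[
g_\xi(x)=\rho\sum_{j\in\{0,\dots,m-1\}^d}\xi_j\,\psi(mx-j).
\]
For small $k_2$, every $P_{g_\xi}$ belongs to $\mathcal P$. Since $\int(-g_\xi)_+=\frac\rho2\int|\psi|$, \eqref{eq:kink} gives $\tau^+(P_{g_\xi})\ge\tau^+(P_0)+kn^{-2\beta/(4\beta+d)}$ for some $k>0$.

Put $A=1/\{2r_0(1-r_0)\}$. The one-observation likelihood ratios of $P_g$ and $P_{g'}$ with respect to $P_0$ have inner product $1+A\int gg'$. Let $Q$ be the average of $P_{g_\xi}^n$ over independent uniform signs. Then
\[
1+\chi^2(Q,P_0^n)=\E_{\xi,\xi'}\Bigl(1+A\rho^2m^{-d}\sum_j\xi_j\xi_j'\Bigr)^n\le\exp\bigl(A^2n^2\rho^4m^{-d}/2\bigr)\le\exp(A^2k_2^4/2).
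\]
For small $k_2$, the probabilities of any event under $Q$ and $P_0^n$ therefore differ by at most $\alpha$. By uniform coverage, the event $\bar\tau_n\ge\tau^+(P_0)+kn^{-2\beta/(4\beta+d)}$ has $Q$-probability at least $1-\alpha-o(1)$. Its probability under $P_0^n$ is at least $1-2\alpha-o(1)$. \qed

\end{document}
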